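\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\begin{center}
{\Large\bf Isospectral drums with arbitrarily many tiles.}
\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\vskip 0.8cm
{\bf ABSTRACT}
\end{center}
\begin{quote}
For every $k\ge2$, two non-congruent simple polygons, each made of $k$ mirror
copies of one tile, are shown to have the same Dirichlet spectrum and the same
Neumann spectrum. When $k$ is a power of 2, the pair cannot be made from fewer
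mirror copies of any tile. This answers a problem of Giraud and Thas in the
form which forbids the subdivision of known examples. The pairs lie outside the
seventeen families of Buser, Conway, Doyle and Semmler, and they are not
transplantable. The same argument yields transplantable pairs whose operator
groups are solvable.
\end{quote}

\section{Introduction}

Kac's question whether a plane domain is determined by its Dirichlet spectrum
\cite{Kac} was answered in the negative by Gordon, Webb and Wolpert \cite{GWW},
who used the methods of Sunada and B\'erard \cite{Sun,Ber}. Buser, Conway,
Doyle and Semmler then listed seventeen families of isospectral pairs
\cite{BCDS}. These have three features in common. The two domains are obtained
by repeatedly reflecting one tile, and the number of copies is 7, 13, 15 or 21.
The two gluing patterns are intertwined by a constant matrix, and one says that
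the pair is {\em transplantable}. Finally, the permutations which describe the
gluing generate one of the simple groups ${\rm PSL}_3(2)$, ${\rm PSL}_3(3)$,
${\rm PSL}_4(2)$, ${\rm PSL}_3(4)$. A computer enumeration up to 13 tiles
\cite{OS} and the classification of the doubly transitive case \cite{ST} led to
no other groups. To our knowledge, all the published pairs of bounded,
connected, Dirichlet isospectral plane domains come from this list (see
\cite{GT,Her}).

Giraud and Thas asked whether there are isospectral pairs on arbitrarily many
tiles, and called this ``perhaps the single most important open problem in Kac
theory'' \cite{GT}. Herbrich showed that the number of tiles can be increased by
{\em substitution}, that is, by choosing a tile which is itself made of smaller
tiles \cite{Her}. This answers the question as it is literally worded, and it
gives groups which are not doubly transitive. The domains so obtained, however,
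are still members of the seventeen families, and still consist of at most 21
large tiles. What remains of the problem is to decide whether the {\em least}
number of tiles of an isospectral pair is bounded.

We prove that it is not. Let $W$ be a polygon with two marked sides $a$ and
$b$. Reflecting it alternately in these sides gives a chain of $m$ copies,
written $Y^a_m$ or $Y^b_m$ according to the side used first. A relation between
characters of a dihedral group, induced from different subgroups, shows that
the heat traces of these chains satisfy
\begin{equation}
\Theta(Y^a_{2k})-\Theta(Y^b_{2k})=\Theta(Y^a_2)-\Theta(Y^b_2).
\label{key}
\end{equation}
This relation is known in substance. For $k=2$ and a right isosceles triangle it
is Chapman's disconnected example \cite{Cha}. The coincidence behind it is the
one used for mixed boundary conditions in \cite{JLNP,LPP}, and it was expressed
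through induced representations in \cite{BPB} (see also \cite{Her}). Our
observation is that the right hand side of (\ref{key}) vanishes as soon as a
{\em rotation} of $W$ takes $a$ to $b$. On the other hand, to match the two
longer chains copy by copy one needs a symmetry of $W$ which {\em exchanges}
$a$ and $b$. A tile with rotations but no reflections therefore gives connected
isospectral domains.

Section 2 fixes the terminology. In Section 3 we derive (\ref{key}) and
illustrate it with a pair of polygons made of four hexagons. Section 4 determines
all the ways in which certain chains can be cut into mirror copies of a tile,
and leads to the main result, Theorem \ref{main}. The pairs found there are
not transplantable for any choice of tile. In Section 5 we adapt the
construction so as to obtain transplantable pairs with solvable groups. These
are a pair of simple polygons made of 36 triangles, and an infinite family of
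polygons with holes which no finite list produces by substitution.

\section{Unfoldings}

By a {\em polygon} we mean a compact subset of the plane which is the closure
of its interior, whose interior is connected, and whose boundary is a finite
union of segments. It is {\em simple} if its boundary is a Jordan curve. Two
polygons are called {\em isospectral} if their interiors have the same
Dirichlet spectrum and the same Neumann spectrum, multiplicities included.

\begin{Definition}
An {\em unfolding} of a polygon $T$ onto a polygon $Y$, with $N$ tiles, is a
family of isometries $f_1,\ldots,f_N$ such that

(i) the tiles $f_iT$ have disjoint interiors and their union is $Y$;

(ii) whenever two distinct tiles $f_iT$ and $f_jT$ share a segment,
$f_jf_i^{-1}$ is the reflection in the line of that segment.
\end{Definition}

Cut $\partial T$ into segments $e$ in such a way that each $f_i(e)$ either lies
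in $\partial Y$ or is shared with one other tile. Let $M_e$ be the permutation
of $\{1,\ldots,N\}$ which exchanges the tiles sharing a copy of $e$ and fixes
the others. The set of tiles together with these involutions is the {\em
involution graph} of the unfolding, and the group which they generate is its
{\em operator group}. As in \cite{OS,GT,ST}, two unfoldings of $T$ are {\em
transplantable} if, for a common subdivision of $\partial T$, there is an
invertible matrix $S$ with
\begin{equation}
SM_e=M'_eS\qquad\hbox{for all }e.
\label{transp}
\end{equation}
For the Dirichlet problem one usually puts $-1$ instead of $1$ on the diagonals.
This gives the same notion, because adjacent tiles have opposite orientations:
one changes the sign of $M_e$ and conjugates by ${\rm diag}(\det f_i)$.

If $T$ is itself an unfolding of a polygon $V$, then so is $Y$, and we say that
the new involution graph arises from the old one by {\em substitution}. By
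forgetting in which copy of $T$ a small tile lies, we map the new graph onto the
graph of $T$ over $V$. This map is $N$ to 1 and commutes with the involutions.
Moreover, each old involution $M_e$ is induced on a given fibre by a word in the
new ones: walk inside $T$ to the segment $e$, cross it, and walk back. The old
operator group is therefore a subquotient of the new one.

The following property of unfoldings will be needed in Section 4. A {\em chord}
of $Y$ is a segment which has its ends on $\partial Y$ and otherwise lies in the
interior of $Y$.

\begin{Lemma}\label{walls}
Consider an unfolding onto a simple polygon $Y$.

(i) The tiles divide the angle of $Y$ at any of its points into equal sectors.

(ii) The boundaries of the tiles, apart from $\partial Y$, form a finite union
of chords.
\end{Lemma}

\begin{pf}
Two consecutive sectors at a point are mirror images in the ray between them,
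which gives (i). The orientation of $f_i$ changes from each sector to the next.
So if an interior point lies on the boundary of a tile, the number of sectors
there is even, and each dividing ray is continued by the opposite ray. This
gives (ii).
\end{pf}

We call these chords the {\em walls} of the unfolding.

\section{From dihedral characters to isospectral chains}

\subsection{Chains}

Let $W$ be a polygon with Lipschitz boundary, and let $a$ and $b$ be disjoint
sides of $W$. We call $(W,a,b)$ {\em admissible} if the lines $L_a$ and $L_b$
which carry these sides are not parallel, and
$$
W\cap L_a=a,\qquad W\cap L_b=b.
$$
Then $W$ lies in a wedge bounded by the two lines, of angle $\theta<\pi$ say,
and does not contain its apex $O$. Write $\sigma_a,\sigma_b$ for the reflections
in $L_a,L_b$, and put
$$
g_1=1,\quad g_2=\sigma_a,\quad g_3=\sigma_a\sigma_b,\quad
g_4=\sigma_a\sigma_b\sigma_a,\quad\ldots
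$$
For $m\theta<2\pi$ we define the chain
$$
Y^a_m=W_1\cup\cdots\cup W_m,\qquad W_j=g_jW,
$$
and we define $Y^b_m$ in the same way with $a$ and $b$ interchanged.

The {\em blocks} $W_j$ lie in consecutive wedges around $O$. Two blocks meet
only if they are consecutive, and then they meet in a single side, which we call
a {\em seam}. The seams of $Y^a_m$ are copies of $a,b,a,\ldots$ in this order.
Thus a chain has Lipschitz boundary, and it is simple if $W$ is. The reflection
in the $i$th seam satisfies
\begin{equation}
(g_{i+1}g_i^{-1})\,g_j=g_{2i+1-j}\qquad(1\le j\le 2i).
\label{seam}
\end{equation}
In particular, a chain of even length is symmetric in its middle seam. For $m$
odd, $Y^b_m$ is congruent to $Y^a_m$ read backwards.

\subsection{The relation between heat traces}

We write $\Theta(Y)=\sum_\lambda e^{-\lambda\tau}$, $\tau>0$, where $\lambda$
runs over the Dirichlet eigenvalues of $Y$, or else over its Neumann
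eigenvalues. This function determines the spectrum.

\begin{Proposition}\label{relation}
If $(W,a,b)$ is admissible and $k\theta<\pi$, then (\ref{key}) holds for both
boundary conditions.
\end{Proposition}

\begin{pf}
An orthogonal representation of the infinite dihedral group is a Euclidean
space $U$ with a pair $(A,B)$ of orthogonal involutions. Let $P^a_m$ be the
representation on $\R^m$ given by the permutations
$$
A=(1\,2)(3\,4)\cdots,\qquad B=(2\,3)(4\,5)\cdots,
$$
and let $P^b_m$ be the same with $A$ and $B$ interchanged. Every element of the
group is a power of $AB$ or is conjugate to $A$ or to $B$. In both
representations $AB$ is an $m$-cycle. For $m$ even, the traces of $(A,B)$ are
$(0,2)$ on $P^a_m$ and $(2,0)$ on $P^b_m$. Hence the difference of the two
characters is the same for all even $m$, and
\begin{equation}
P^a_{2k}\oplus P^b_2\ \cong\ P^b_{2k}\oplus P^a_2 .
\label{reps}
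\end{equation}
By polar decomposition the isomorphism may be taken orthogonal.

Given a representation $U$, consider the quadratic form $\int_W|\nabla u|^2$ in
$L^2(W;U)$, on each of the domains
\begin{eqnarray*}
H_N(U)&=&\{u\in H^1(W;U)\mid u=Au\hbox{ on }a,\ \ u=Bu\hbox{ on }b\},\\
H_D(U)&=&\{u\in H^1(W;U)\mid u=-Au\hbox{ on }a,\ \ u=-Bu\hbox{ on }b,\\
&&\hskip 3.2cm u=0\hbox{ on }\partial W\setminus(a\cup b)\}.
\end{eqnarray*}
The spectra of these forms depend only on the orthogonal equivalence class of
$U$, and they add under direct sums.

A function $v$ on $Y^a_m$ lies in $H^1$ exactly when its restrictions to the
blocks do and their traces agree on the seams. It lies in $H^1_0$ exactly when,
in addition, its trace on $\partial Y^a_m$ vanishes. So the maps
$$
v\mapsto(v\circ g_j)_j\qquad\hbox{and}\qquad v\mapsto((-1)^j\,v\circ g_j)_j
$$
identify $H^1(Y^a_m)$ with $H_N(P^a_m)$ and $H^1_0(Y^a_m)$ with $H_D(P^a_m)$
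respectively. They preserve the $L^2$ norm and the quadratic form. The same
holds for $Y^b_m$ and $P^b_m$, and (\ref{key}) now follows from (\ref{reps}).
\end{pf}

\subsection{Tiles with a rotation}

\begin{Definition}
An admissible triple $(W,a,b)$ is {\em chiral} if there is a rotation $r$ with
$rW=W$ and $ra=b$, and if the angles of $W$ at the two ends of $a$ are
different.
\end{Definition}

\begin{Theorem}\label{chiral}
Let $(W,a,b)$ be chiral, and let $k\ge2$ with $k\theta<\pi$. Then

(i) $Y^a_{2k}$ and $Y^b_{2k}$ are isospectral;

(ii) no isometry from $Y^a_{2k}$ onto $Y^b_{2k}$ takes seams to seams.
\end{Theorem}

\begin{pf}
(i) Since $r\sigma_ar^{-1}=\sigma_b$, the rotation $r$ maps $Y^a_2$ onto
$Y^b_2$. The right hand side of (\ref{key}) is therefore zero.

(ii) Such an isometry takes blocks to blocks, and it preserves or reverses their
order. After composing with the reflection in the middle seam, we may assume
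that it preserves the order. The second block is entered through $a$ and left
through $b$ in one chain, and the other way round in the other. We thus obtain a
symmetry $\rho$ of $W$ which exchanges $a$ and $b$.

Suppose that $\rho$ is a rotation. Then $\rho^2$ fixes the outward normal of
$a$, so $\rho$ is a half-turn and $L_a$ is parallel to $L_b$. This is excluded.
Suppose that $\rho$ is a reflection. Then $r^{-1}\rho$ is a reflection which
preserves $W$ and $a$, so it exchanges the ends of $a$. This is excluded too,
because the angles there are different.
\end{pf}

\subsection{An example with four hexagons}

Take an equilateral triangle of side 7. At each corner cut off the triangle
which extends a distance 1 along the incoming side and a distance 2 along the
outgoing side. What is left is a hexagon $W$ with a rotation of order 3. Its
sides are alternately $4$ and $\sqrt3$, and its angles are alternately $\pi/2$
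and $5\pi/6$. With two of the long sides as $a$ and $b$, the triple is chiral
and $\theta=\pi/3$.

The chains $Y^a_4$ and $Y^b_4$ are isospectral simple 15-gons. Each has exactly
three reflex vertices, of angle $5\pi/3$, and its seams are the chords which
bisect these angles. An isometry between the two would take seams to seams, so
they are not congruent. Each of them consists of just {\em two} mirror copies of
the polygon $Y^a_2\cong Y^b_2$, glued along one side.

\section{The number of tiles}

To bound the number of tiles from below we have to exclude every other way of
cutting up a chain, including those by very small tiles. We do this by giving
$W$ a transcendental parameter and attaching a valuation to directions.

\subsection{A truncated regular polygon}

Identify the plane with $\C$. Let $n\ge3$ be odd and put $\zeta=e^{2\pi i/n}$.
Choose $s$ and $t$ in $(0,\frac14)$, with $s$ transcendental and $t$ rational.
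Throughout this section $W$ is the convex $2n$-gon with successive vertices
$v_0,u_0,v_1,u_1,\ldots,v_{n-1},u_{n-1}$, where
\begin{equation}
v_j=\zeta^j\big(1+t(\zeta^{-1}-1)\big),\qquad
u_j=\zeta^j\big(1+s(\zeta-1)\big).
\label{tile}
\end{equation}
It is the regular $n$-gon with its corners cut off, and it is invariant under
multiplication by $\zeta$. The {\em long} sides $[u_j,v_{j+1}]$ have direction
$\zeta^j(\zeta-1)$, and the {\em short} sides $[v_j,u_j]$ have direction
\begin{equation}
u_j-v_j=\zeta^j(\zeta-1)(s+t\zeta^{-1}).
\label{short}
\end{equation}
We take $a=[u_0,v_1]$ and $b=\zeta^{(n-1)/2}a$. The outward normals of these
sides make an angle $\pi-\pi/n$, so the triple is admissible with
$\theta=\pi/n$. The centre $0$ of $W$ is equidistant from $L_a$ and $L_b$. In
suitable polar coordinates about $O$, the centre of $W_j$ therefore has argument
$(j-\frac12)\pi/n$ and a modulus independent of $j$, while the $j$th seam has
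argument $j\pi/n$.

\subsection{A valuation on directions}

Let $F=\overline\Q(s)\subset\C$. This field is stable under complex conjugation.
The reflections $\sigma_a$ and $\sigma_b$ have algebraic coefficients, so $F$
contains the vertices of all the blocks. Regarding the elements of $F^\times$ as
rational functions of $s$, let ord denote the order of vanishing at
$-t\zeta^{-1}$.

For a line $L$ with direction vector $z$, put $\delta(L)=z/\bar z$. If
$\delta(L)^q\in F$ for some integer $q\ge1$, we define
$$
\nu(L)=\frac1q\,{\rm ord}\big(\delta(L)^q\big)\in\Q,
$$
which does not depend on $q$. We use the same notation for segments and rays.
The following rules are immediate.

\medskip
(a) A line through two points of $F$ has $\nu\in\mathbb Z$.

(b) Suppose that an angle bounded by rays $L_0$ and $L_1$ is divided into $q$
equal sectors, and let $L$ be the $j$th dividing ray. Then
$\delta(L)^q=\delta(L_0)^{q-j}\delta(L_1)^j$, so that
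$$
\nu(L)=\frac{(q-j)\,\nu(L_0)+j\,\nu(L_1)}{q}
$$
whenever the right hand side is defined.

(c) If the reflection in $L$ takes $L_0$ to $L_1$, then
$\delta(L)^2=\delta(L_0)\delta(L_1)$, and likewise
$2\nu(L)=\nu(L_0)+\nu(L_1)$.
\medskip

For a long side of $W$, $\delta$ is a root of unity. For a short side it is, by
(\ref{short}), a root of unity times $(s+t\zeta^{-1})/(s+t\zeta)$. With (c) this
gives
\begin{equation}
\nu(\hbox{long side of }W_j)=0,\qquad
\nu(\hbox{short side of }W_j)=(-1)^{j-1}.
\label{values}
\end{equation}
It follows that the two angles of $W$ are irrational multiples of $\pi$. Their
sum is $2\pi-2\pi/n$, so they are different, and $(W,a,b)$ is chiral. We denote
them by $\alpha<\beta$.

\begin{Lemma}\label{integral}
Let $Y$ be $Y^a_m$ or $Y^b_m$ with $m<2n$, and consider an unfolding of any
polygon onto $Y$.

(i) Every wall has $\nu\in\mathbb Z$.

(ii) Every tile has a sector of angle $\alpha$, and every such sector is a
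corner of one of the blocks.
\end{Lemma}

\begin{pf}
(i) If both ends of the wall are vertices of $Y$, apply (a). Otherwise one end
lies inside a side of $Y$. By Lemma \ref{walls}(i) and (b), the wall then has
the same $\nu$ as that side.

(ii) The vertices of $Y$ are of two kinds. At a vertex which belongs to a single
block, the two sides have $\nu=0$ and $\nu=\pm1$. A wall ending there would have
$0<|\nu|<1$ by (b), so there is none. At the end of a seam, the two sides have
$\nu=1$ and $\nu=-1$. A wall ending there must have $\nu=0$, so it bisects the
angle and is the seam itself.

Thus a sector of a tile at a vertex of $Y$ is either a corner of a block, or has
angle $2\alpha$ or $2\beta$. At any other point of $Y$ its angle is a rational
multiple of $\pi$, by Lemma \ref{walls}(i). Hence the sectors of angle $\alpha$
are corners of blocks. Finally, $W_1$ has a vertex of angle $\alpha$ which is on
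no seam. So one tile has a sector of angle $\alpha$, and therefore they all do.
\end{pf}

\begin{Proposition}\label{rigid}
In the situation of Lemma \ref{integral}, every wall is a seam. Consequently
there is a divisor $d$ of $m$ such that each tile consists of $d$ consecutive
blocks.
\end{Proposition}

\begin{pf}
Let $\sigma$ be the reflection in a wall. It maps some tile onto another one. By
Lemma \ref{integral}(ii), it therefore maps a corner of angle $\alpha$ of some
block $W_l$ to a corner of angle $\alpha$ of some block $W_j$.

If $\sigma$ took the long side of the first corner along the short side of the
second, then (c) and (\ref{values}) would give the wall the value
$\nu=\pm\frac12$, contrary to Lemma \ref{integral}(i). So $\sigma$ respects the
two kinds of side at these corners. An isometry is determined by its effect on a
vertex and on the two rays issuing from it, and the corners of $W$ of angle
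$\alpha$ are permuted transitively by the powers of $\zeta$. Hence
$g_j^{-1}\sigma g_l$ is multiplication by a power of $\zeta$.

Comparing orientations, we see that $j+l$ is odd. Also, $\sigma$ takes the
centre of $W_l$ to the centre of $W_j$. The wall thus lies on the perpendicular
bisector of these two distinct points. This is the line through $O$ with
argument $(j+l-1)\pi/2n$, which is a multiple of $\pi/n$. Such a line meets the
interior of $Y$ only in seams, so the wall is a seam.

The interior of a tile is connected and meets no wall. So the tiles are the
pieces into which the walls cut $Y$, and each is a run of consecutive blocks.
They have equal areas, which gives the last statement.
\end{pf}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $k\ge2$, let $n>k$ be odd, and let $W$ be the polygon (\ref{tile}). Put
$Y=Y^a_{2k}$ and $Y'=Y^b_{2k}$.

(i) $Y$ and $Y'$ are isospectral simple polygons, and they are not congruent.

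(ii) There is a polygon which unfolds onto both $Y$ and $Y'$ with $N$ tiles if
and only if $N=k$, or $N=2k/d$ for an odd divisor $d$ of $k$.

(iii) No two such unfoldings are transplantable.
\end{Theorem}

\begin{pf}
(i) Isospectrality is Theorem \ref{chiral}(i). We show that
\begin{equation}
Y^a_d\hbox{ and }Y^b_d\hbox{ are not congruent if $d$ is even and }4\le d<2n.
\label{noncong}
\end{equation}
An isometry between them would carry the blocks of the first to the tiles of an
unfolding onto the second. By Proposition \ref{rigid} it would take seams to
seams, and this contradicts Theorem \ref{chiral}(ii).

\medskip\noindent
(ii) Suppose that $T$ unfolds onto both polygons with $N$ tiles. By Proposition
\ref{rigid}, $d=2k/N$ is an integer, and $T$ is congruent both to $Y^a_d$ and to
$Y^b_d$. By (\ref{noncong}), $d$ is odd or $d=2$.

Conversely, $Y^a_d$ and $Y^b_d$ are congruent for these values of $d$. By
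(\ref{seam}), cutting $Y$ and $Y'$ at every $d$th seam gives unfoldings of this
polygon.

\medskip\noindent
(iii) Number the $N$ tiles of $Y$ in their order along the chain. By
(\ref{seam}), the successive walls are the images of two disjoint segments
$e_1,e_2$ of $\partial T$, taken alternately; if $N=2$, only $e_1$ occurs. There
are $\lfloor N/2\rfloor$ walls over $e_1$ and $\lfloor(N-1)/2\rfloor$ over $e_2$.
The word $e_1e_2e_1\cdots$ of length $N-1$ determines $Y$ up to congruence, and
so does the reversed word. The same description applies to $Y'$, with segments
$e'_1,e'_2$.

The trace of $M_e$ is $N$ minus twice the number of walls over $e$. So
(\ref{transp}) would imply that the two unfoldings use the same segments of
$\partial T$, each the same number of times. For $N$ even the two words would
then be equal, and for $N$ odd they would be equal up to reversal. In either
case $Y$ and $Y'$ would be congruent, contrary to (i).
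\end{pf}

\begin{Corollary}
For every $N\ge2$ there is a pair of non-congruent isospectral simple polygons
on $N$ tiles. If $N$ is a power of 2, there is such a pair for which every
unfolding of a common tile has $N$ or $2N$ tiles. In particular, the least
number of tiles of an isospectral pair is unbounded, and no finite list of
gluing patterns gives all the isospectral pairs, whatever tiles are used.
\end{Corollary}

\section{Transplantable pairs}

The relation (\ref{transp}) fails in Theorem \ref{main} because it makes no
allowance for rotating a tile within itself. If $W$ is made of smaller tiles
which are permuted by the rotation, this obstacle disappears.

\subsection{Solvable operator groups}

\begin{Theorem}\label{solv}
Let $(W,a,b)$ be chiral, with rotation $r$, and let $k\ge2$ with $k\theta<\pi$.
Let $(f_x)_{x\in X}$ be an unfolding of a polygon $V$ onto $W$. Suppose that
left multiplication by $r$ permutes the $f_x$ with three orbits, and that $a$ is
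a side of one of the tiles. Then $Y^a_{2k}$ and $Y^b_{2k}$ are transplantable
unfoldings of $V$, and their operator groups are solvable.
\end{Theorem}

\begin{pf}
The isometries $g_jf_x$ form an unfolding of $V$ onto $Y^a_m$, and similarly for
$Y^b_m$. Write $a=f_{x_a}(c)$, where $c$ is a side of $V$. Then $b=f_{x_b}(c)$
with $x_b=rx_a\ne x_a$. Let $M_e$ be the involutions of $X$, and note that $M_c$
fixes $x_a$ and $x_b$.

Given a dihedral representation $(U;A,B)$, define involutions on
$I(U)=\bigoplus_{x\in X}U$ as follows. Each $M_e$ permutes the summands, except
that $M_c$ acts as $A$ on the summand $x_a$ and as $B$ on the summand $x_b$. The
construction respects direct sums and isomorphisms. Moreover, $I(P^a_m)$ and
$I(P^b_m)$ are the permutation representations of the involution graphs of
$Y^a_m$ and $Y^b_m$. From (\ref{reps}) we get
$$
I(P^a_{2k})\oplus I(P^b_2)\ \cong\ I(P^b_{2k})\oplus I(P^a_2).
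$$
Now $r$ commutes with the $M_e$ and takes $x_a$ to $x_b$, so it gives an
isomorphism from $I(P^a_2)$ to $I(P^b_2)$. All these representations are
orthogonal, hence semisimple, and we may cancel. This proves (\ref{transp}).

The cyclic group $\langle r\rangle$ acts freely on $X$ with three orbits, so its
centraliser in the symmetric group of $X$ is $\langle r\rangle\wr S_3$. The
operator group $G$ of $W$ lies in this centraliser and is therefore solvable.
The operator group of either chain lies in $D\wr G$, where $D$ is the dihedral
group generated by $A$ and $B$. So it is solvable as well.
\end{pf}

By the remark on substitution in Section 2, such a pair of involution graphs
does not arise by substitution from any of the pairs in \cite{BCDS}.

\subsection{A pair made of 36 triangles}

Fix $\varphi$ with $\pi/4<\varphi<\pi/3$. Let $V$ be an acute triangle $CPQ$
with angles $\pi/3$ at $C$, $\varphi$ at $P$ and $2\pi/3-\varphi$ at $Q$. Six
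mirror copies of $V$ around $C$ form a convex hexagon. Reflect every second one
in its side $PQ$. The three new triangles are acute, so they lie in the disjoint
half-strips erected on three non-adjacent sides of the hexagon. The nine
triangles thus form a simple polygon $W$. The rotation $r$ of order 3 about $C$
permutes them with three orbits.

Let $a$ be the copy of $CP$ in one of the outer triangles, and let $b=ra$. The
angles of $W$ are $\pi/3$, $3\varphi$, $2\pi-3\varphi$, repeated three times,
and the first two occur at the ends of $a$. Place $a$ on the real axis and put
$\epsilon=\pi-3\varphi\in(0,\pi/4)$. With a suitable orientation, the successive
sides of $W$, starting with $a$, have directions
$$
0,\ \ \epsilon,\ \ 0,\qquad
\tfrac{2\pi}3,\ \ \tfrac{2\pi}3+\epsilon,\ \ \tfrac{2\pi}3,\qquad
\tfrac{4\pi}3,\ \ \tfrac{4\pi}3+\epsilon,\ \ \tfrac{4\pi}3 .
$$
The height above $L_a$ increases on the second side, does not decrease on the
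next four, and decreases strictly to zero on the last three. So $W\cap L_a=a$,
and $(W,a,b)$ is chiral with $\theta=\pi/3$.

In $Y^a_4$ and $Y^b_4$ the angles at the ends of a seam are $2\pi/3$ and
$6\varphi$. None of $\pi/3$, $3\varphi$, $2\pi-3\varphi$, $6\varphi$ is equal to
$2\pi/3$. The seams are therefore exactly the chords which bisect the angles
$2\pi/3$, and any isometry preserves them. Theorems \ref{chiral} and \ref{solv}
now give,

\begin{Corollary}
There are two non-congruent isospectral simple polygons, each made of 36 mirror
copies of one triangle, which are transplantable and have solvable operator
groups.
\end{Corollary}

\subsection{An infinite family of transplantable pairs}

Let $n\ge3$ be odd, and put $\eta=\pi/2n$ and $\omega=e^{2i\eta}$. Let $V$ be the
quadrilateral with vertices $1+\epsilon$, $2$, $2\omega$, $\omega$, where
$\epsilon>0$ is small. Call its radial sides $p$ and $q$, its outer side $e$ and
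its inner side $c$. Then $2n$ mirror copies of $V$ form a ring around $0$.
Reflect every second one in its side $e$, and let $W$ be the union of the $3n$
tiles. The angles of $V$ at $e$ are acute, so the outer tiles lie in disjoint
half-strips, as before. Let $a$ be the copy of $c$ in one outer tile, let $r$ be
the rotation through $\pi-\pi/n$ about $0$, and put $b=ra$. This rotation has
order $n$ and permutes the tiles with three orbits.

When $\epsilon=0$, the ends of the $n$ outer copies of $c$ lie on a circle about
$0$, and the ends of $a$ are consecutive among them. All the other vertices of
$W$ have modulus at most 2, whereas $L_a$ is at distance $3\cos\eta>2$ from $0$.
So every vertex of $W$ which is not on $a$ lies strictly on one side of $L_a$,
and this persists for small $\epsilon$. For $\epsilon>0$ the angles at the ends
of $a$ are different. Hence $(W,a,b)$ is chiral, with $\theta=\pi/n$.

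\begin{Theorem}
Let $k\ge2$ be a power of 2, let $n>k$ be odd, and let $W$ be as above. Then
$Y^a_{2k}$ and $Y^b_{2k}$ are isospectral and not congruent. They are
transplantable unfoldings of $V$ with $6kn$ tiles and solvable operator groups.
Their involution graphs do not arise by substitution from any pair with fewer
than $k$ tiles.
\end{Theorem}

\begin{pf}
Each block has one hole, and the centroids of the holes are $2k$ consecutive
vertices of a regular $2n$-gon with centre $O$. An isometry between the chains
matches these points, and so it respects $O$ and takes neighbours to neighbours.
The seams lie on the rays from $O$ which pass midway between neighbours, so it
takes seams to seams. All but the last statement now follow from Theorems
\ref{chiral} and \ref{solv}.

Suppose that the two graphs arise by substitution from a pair with $N<k$ tiles.
Then both have $N$ to 1 maps, commuting with the involutions, onto one connected
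involution graph $Z$. Call the orbits of $\langle M_p,M_q,M_e\rangle$ {\em
cells}. The cells of a chain are its blocks, and each is a copy of the set $X$ of
the $3n$ tiles of $W$. The involution $M_c$ moves one tile in an end block and two
tiles in any other block.

Since $|Z|=6kn/N>3n$, the graph $Z$ has more than one cell. So each cell of $Z$
contains a point which $M_c$ moves to another cell. A block above this cell
covers it with a constant degree, which divides $3n$. Every preimage of the
point is moved by $M_c$, so the degree is at most 2, and hence it is 1. Thus $Z$
consists of $d=2k/N$ copies of $X$, in each of which $M_c$ moves at most two
points. As $d$ is a power of 2 greater than 2, it is even and $d\ge4$.

In the image of the first block, $M_c$ moves only one point. The cells of $Z$
therefore form a path starting there, and $M_c$ moves no points other than those
which link consecutive cells. On lifting this path, we find that the first $d$
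blocks map bijectively onto $Z$. Hence $Z$ is isomorphic to the graph of
$Y^a_d$, and for the same reason to the graph of $Y^b_d$.

As in Theorem \ref{chiral}(ii), an isomorphism between these two graphs gives,
on the second block, an automorphism of $X$ which exchanges $x_a$ and $x_b$. But
the automorphisms of the connected graph $X$ act freely, and they preserve the
set of the $n$ outer tiles, which are the fixed points of $M_p$. So they form a
group of odd order, and none of them exchanges two points. This contradiction
completes the proof.
\end{pf}

\section{Conclusions}

Isospectral plane domains are not tied to the four projective groups of
\cite{BCDS}. A relation between dihedral characters, whose two small terms are
matched by a rotation of the tile, gives simple polygons on any number of tiles
from two upwards, and Theorem \ref{main} shows that the least number of tiles is
unbounded. The examples remain within Sunada's circle of ideas: those of Section
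4 admit no transplantation in the sense of (\ref{transp}), but their
eigenfunctions can still be transferred by cutting and pasting if the pieces may
also be rotated by $r$. There is a parallel in the theory of Kronecker conjugate
polynomials, where M\"uller found an infinite series beyond the finitely many
examples known before \cite{Mul}.

The involution graphs of Section 5 contain cycles, as do those of the 21 tile
pair in \cite{BCDS}. So we have not decided whether all the transplantable pairs
of {\em trees} come from \cite{BCDS} by substitution, a possibility raised in
\cite{Her}. Nor does the construction give convex domains, smooth domains, or
three mutually isospectral ones.

\end{document}
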